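\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Fail}{\mathrm{Fail}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\dH}{\dim_{\rm H}}

\begin{document}

\title[Generic differences of random Cantor sets]{Generic differences of $M$-adic random Cantor sets and the Palis conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_1$ and $F_2$ be independent $M$-adic random Cantor sets of positive dimension, with arbitrary joint survival distributions. Does $\dH F_1+\dH F_2>1$ force an interval in $F_1-tF_2$ for generic $t$? We prove that it does: almost surely on non-extinction there is an interval for all $t$ in an open dense subset of $\R$. This includes deterministic missing-digit sets. If the dimensions add up to one and the sets are not both deterministic, then for every $t$ the difference is almost surely a null set, which confirms a conjecture of Dekking and Don. For $t=1$ we remove their distributed growth condition, and we give a necessary and sufficient condition for an interval whenever one of the two sets can die out.
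\end{abstract}

\maketitle

\section{Introduction}

The Palis conjecture \cite{PT} predicts that the algebraic difference of two Cantor sets generically contains an interval when their dimensions add up to more than one. Dekking and Don \cite{DD} proved a sharp form of it for correlated fractal percolation, a model in which all subintervals have the same chance to survive. When these chances differ, the dimensions no longer decide the matter for $F_1-F_2$, as was observed in \cite{DS}.

Our goal is to show that they do decide it for \emph{all} $M$-adic random Cantor sets, once one of the sets is rescaled by a generic factor $t$. The answer is Theorem~\ref{main} in Section~\ref{sec:class}. Here `generic' means `in an open dense set', and the survival distributions are not perturbed. The theorem needs no randomness: if two digit sets in base $M$ have cardinalities with product larger than $M$, then the corresponding Cantor sets satisfy its conclusion.

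The critical case is settled in Section~\ref{sec:crit}. In Section~\ref{sec:one} we return to $t=1$. Theorems~\ref{main} and~\ref{unscaled} together contain the classification of \cite{DD}.

\section{Differences of random Cantor sets}

We first fix the model and recall what is known. We then give two simple tools and an outline of the main proof.

\subsection{$M$-adic random Cantor sets}

Let $M\ge2$ and $\A=\{0,\dots,M-1\}$. A \emph{joint survival distribution} is a probability distribution $\mu$ on the subsets of $\A$. Cut $[0,1]$ into $M$ equal closed intervals and keep those indexed by a set drawn from $\mu$. Repeat this independently in every interval that is kept. The points that survive all levels form the random Cantor set. It is \emph{deterministic} if $\mu$ is a point mass.

Throughout, $F_1$ and $F_2$ are independent and are generated by $\mu$ and $\lambda$. The marginal probabilities are $p_i=\mu\{X:i\in X\}$ and $q_j=\lambda\{X:j\in X\}$, and we assume that
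$$m_1:=\sum_ip_i>1,\qquad m_2:=\sum_jq_j>1 .$$
Otherwise one of the sets almost surely has at most one point. \emph{Non-extinction} is the event that both sets are non-empty. On this event $\dH F_k=\log m_k/\log M$ a.s.\ \cite{MW}. So the dimensions add up to more than one exactly when $m_1m_2>M$.

\subsection{Algebraic differences}

We study $F_1-tF_2=\{x-ty:x\in F_1,\,y\in F_2\}$. For $t=1$ the relevant quantities are the correlation coefficients and their minimum,
$$\gamma_k=\sum_{i\in\A}q_ip_{i+k}\quad(\text{indices modulo }M),\qquad \gamma=\min_k\gamma_k .$$
It is known that $\gamma>1$ gives an interval in $F_1-F_2$ for independent selection of intervals \cite{DS}, under a joint survival condition \cite{DK}, and under the weaker distributed growth condition \cite{DD}. The last result leads to the following classification. In correlated fractal percolation, $\mu=\lambda$ gives equal mass to all sets of one fixed size and the remaining mass to $\emptyset$. Then $m_1m_2=M\gamma$.

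\begin{theorem}[{\cite[Theorem 3]{DD}}]\label{old}
For correlated fractal percolation, $F_1-F_2$ contains an interval a.s.\ on non-extinction if $\gamma>1$, and a.s.\ contains no interval if $\gamma\le1$.
\end{theorem}

For $p=q$, and under further conditions, \cite{DK} and \cite{DD} also give criteria in terms of a lower spectral radius, which leave the critical value open. See \cite{OS} for related work on overlapping percolation.

When the expected measure is Lebesgue measure, strong results on intervals in projections are available \cite{RS,SS}. For unequal marginals the expected measure is singular, and one meets the difficulty of the deterministic problem. There, Moreira and Yoccoz \cite{MY} proved the Palis conjecture for nonlinear Cantor sets. For homogeneous affine sets, Takahashi \cite{T} creates an interval by moving a large number of cylinders independently. We have only the one parameter $t$.

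The preprint \cite{SV} asserts that projections of inhomogeneous planar percolation contain intervals for all slopes that are neither rational nor Liouville, a set of first category. We could not verify the passage from (4.1) to (4.3) there, in which varying weights inside a signed sum are replaced by a common bound, and we do not use it.

\subsection{Squares and offsets}

For $0\le I,J<M^n$ the level $n$ \emph{square} $(I,J)$ is $M^{-n}([I,I+1]\times[J,J+1])$. Its \emph{weight} $w_n(I,J)$ is the probability that both its sides survive. This is the product of $p_iq_j$ over the $n$ pairs of digits of $I$ and $J$. The \emph{offset} of $x\in\R$ in this square is
$$M^nx-I+tJ .$$
By compactness, $x\in F_1-tF_2$ as soon as there are surviving squares of arbitrarily high level in which the offset of $x$ stays bounded. Two squares of the same level are \emph{aligned} if they have the same $I$ or the same $J$. The constructions inside pairwise unaligned squares are independent. We write $\cF_n$ for the $\sigma$-algebra of the first $n$ levels, $|\cdot|$ for Lebesgue measure and $\#$ for cardinality.

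The next two lemmas are standard.

\begin{lemma}\label{conc}
Take at most $2N$ squares of one level, each aligned with fewer than $\chi$ of the others. To each square attach a random variable with values in $[0,c]$ that is determined by the construction inside it. If $S$ is the sum of these variables and $\eta>0$, then
$$\bP(S\le\E S-\eta N)\le\chi\exp\big(-\eta^2N/(\chi c)^2\big).$$
\end{lemma}

\begin{proof}
Split the squares greedily into $\chi$ classes of pairwise unaligned squares. One class must fall short of its mean by $\eta N/\chi$. Apply Hoeffding's inequality to each class.
\end{proof}

\begin{lemma}\label{zeroone}
Let $V_1$ be an interval of positive length and $V_2\subset\R$. Suppose that with positive probability $V_1\subset F_1-tF_2$ for all $t\in V_2$. Then a.s.\ on non-extinction, $F_1-tF_2$ contains an interval for all $t\in V_2$.
\end{lemma}

\begin{proof}
On non-extinction, the number of surviving level $n$ intervals tends to infinity a.s.\ for both sets. So there are arbitrarily many pairwise unaligned surviving squares. They carry independent scaled copies of $F_1\times F_2$, and one successful copy is enough.
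\end{proof}

\subsection{Rough sketch of the proof of the main theorem}

At a rational slope, many squares have exactly the same projection. We call such a family a fibre. Expand $x$ in a large base $Q$ and try to realize each digit by a square from a large fibre. This is possible only for digits in a certain set $G$, whose density may be as low as a small negative power of $Q$.

Now change the slope by an amount of order $Q^{-N}\vartheta$. Exchanging a square for another one in its fibre leaves the next $N$ digits of the offset intact, but changes the later ones. Present choices can therefore repair future digits.

We split each choice into three parts. The \emph{head} steers a future digit into $G$, and it succeeds outside a very small set of positions. The \emph{tail} keeps the position out of that small set, whatever the remote digits of $x$ are. The \emph{body} is left free, and supplies the branching that the random sets need.

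\section{The critical case}\label{sec:crit}

In the last section of \cite{DD} it is conjectured that there is no interval when the dimensions add up to one, except for deterministic sets. We prove more. The assumption $m_1,m_2>1$ is needed, since a random point minus $[0,1]$ is an interval.

\begin{proposition}\label{crit}
Suppose that $m_1m_2=M$ and that $F_1$ and $F_2$ are not both deterministic. Then $|F_1-tF_2|=0$ a.s., for every $t\in\R$.
\end{proposition}

\begin{proof}
Since $m_1<M$, we may assume $t\ne0$. By symmetry we may then assume that $\mu$ is not a point mass. Put $K=F_1-tF_2$ and $h(x)=\bP(x\in K)$, and suppose that $\E|K|=\int h>0$.

The first step is familiar from self-similar sets, cf.\ \cite{PSS}. The set $K$ is a union of copies scaled by $M^{-n}$, one for each surviving level $n$ square. The expected sum of their measures is $(m_1m_2)^nM^{-n}\E|K|=\E|K|$. So the copies a.s.\ overlap in null sets only, and for almost all $x$
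$$f_n(x):=\E[\one_K(x)\mid\cF_n]=\sum_{(I,J)\text{ surviving}}h(M^nx-I+tJ).$$
This martingale is bounded in $L^2$, so $\sum_n\E\|f_{n+1}-f_n\|_2^2<\infty$.

Let $S_n(\eta)=\sum_Ie^{-\mathrm{i}I\eta}$, summed over the surviving level $n$ intervals of $F_1$, and define $S'_n$ likewise for $F_2$. Then
$$\hat f_n(M^n\eta)=M^{-n}\hat h(\eta)S_n(\eta)S_n'(-t\eta).$$
Let $v(\eta)$ and $v'(\eta)$ be the variances of $S_1(\eta)$ and $S_1'(\eta)$. They are trigonometric polynomials, and $v\not\equiv0$. Given $\cF_n$, the variance of $S_{n+1}(\eta)$ is $v(\eta)$ times the number of surviving level $n$ intervals of $F_1$. Conditioning also on level $n+1$ of $F_2$ can only lower the mean conditional variance of $f_{n+1}$. By Plancherel's formula,
$$\E\|f_{n+1}-f_n\|_2^2\ge\frac{m_1^n}{2\pi M^{n+1}}\int|\hat h(\eta)|^2v(\eta)\,\E|S'_{n+1}(t\eta)|^2\,d\eta .$$
Choose $\eta_0>0$ so small that $|\hat h|^2v$ is positive on $(0,\eta_0]$. Since $M=m_1m_2$, we find that
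$$b_n:=m_2^{-n}\int_{\eta_0/M}^{\eta_0}\E|S_n'(t\eta)|^2\,d\eta\longrightarrow0 .$$

If $\lambda$ is not a point mass, this contradicts $\E|S'_n(t\eta)|^2\ge m_2^{n-1}v'(t\eta)$.

If $\lambda$ is a point mass, then $|S_n'(\eta)|\le m_2|S'_{n-1}(M\eta)|$. Hence the numbers $a_n=m_2^{-n}\int_0^{\eta_0}|S'_n(t\eta)|^2d\eta$ satisfy $a_n\le a_{n-1}/m_1+b_n$, and so $a_n\to0$. But the triangle function has a non-negative Fourier transform. Keeping only the diagonal terms gives
$$2m_2^na_n\ge\int_{-\eta_0}^{\eta_0}\Big(1-\frac{|\eta|}{\eta_0}\Big)|S'_n(t\eta)|^2d\eta\ge\eta_0m_2^n ,$$
again a contradiction.
\end{proof}

\section{The recurrent growth condition}\label{sec:RGC}

The following condition reduces our problem to a statement about weights. It is a version of the recurrent sets of \cite{MY} and of Condition A of \cite{RS}, and the proof of Proposition~\ref{growth} follows the pattern of \cite{RS}.

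\begin{condition}
Let $\cI$ be a bounded open interval whose closure does not contain $0$. The \emph{recurrent growth condition} holds in $\cI$ if there are $n\ge1$ and a bounded set $U\subset\R\times\cI$ such that
\begin{itemize}
\item[(RG1)] $U$ is a finite Boolean combination of half-planes and has non-empty interior,
\item[(RG2)] $\sum_{I,J}w_n(I,J)\,\one_U(M^nx-I+tJ,\,t)\ge2$ for all $(x,t)\in U$.
\end{itemize}
\end{condition}

\begin{proposition}\label{growth}
If the recurrent growth condition holds in $\cI$, then there is a non-empty open interval $V_2\subset\cI$ such that, a.s.\ on non-extinction, $F_1-tF_2$ contains an interval for all $t\in V_2$.
\end{proposition}

\begin{proof}
Let $Z_r(x,t)$ be the set of surviving squares $(I,J)$ of level $rn$ with $(M^{rn}x-I+tJ,t)\in U$. Since $U$ is bounded and $t$ stays away from $0$, each of them is aligned with a bounded number of the others.

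Suppose that $\#Z_r(x,t)\ge(3/2)^r$, and select $\lceil(3/2)^r\rceil$ of these squares. By (RG2), each has on average at least two descendants in $Z_{r+1}(x,t)$. By Lemma~\ref{conc}, the probability given $\cF_{rn}$ that $\#Z_{r+1}(x,t)<(3/2)^{r+1}$ is at most $C\exp(-c(3/2)^r)$. Here and below $C,c>0$ do not depend on $r,x,t$.

By (RG1), $Z_r$ and $Z_{r+1}$ are constant on each face (point, edge or region) of a fixed arrangement of $O(M^{2rn})$ lines. There are $O(M^{4rn})$ faces. So for large $r_0$, given $\cF_{r_0n}$, the probability that such a drop occurs for some $r\ge r_0$ and some $(x,t)$ is at most
$$\sum_{r\ge r_0}CM^{4rn}\exp(-c(3/2)^r)<1 .$$

Take a small open rectangle $V_1\times V_2\subset U$ inside one region of the arrangement for $r_0$. Iterating (RG2) gives $\E\#Z_{r_0}\ge2^{r_0}$ there. So with positive probability $\#Z_{r_0}\ge(3/2)^{r_0}$ on the whole rectangle and no drop occurs later. In that case $V_1\subset F_1-tF_2$ for all $t\in V_2$. Now apply Lemma~\ref{zeroone}.
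\end{proof}

\section{Classifying generic differences}\label{sec:class}

In this section we assume $m_1m_2>M$ and verify the recurrent growth condition in an arbitrary interval $\cI$ as above. Write $m_1m_2=M^{1+2\sigma}$, so that $0<\sigma\le\frac12$.

\subsection{Fibres at a rational slope}

The first lemma rests on Kaufman's proof of Marstrand's theorem \cite{K}.

\begin{lemma}\label{base}
Let $\varepsilon>0$. There are integers $a$ and $b>0$ with $-a/b\in\cI$ such that the following holds for all large $k$, with $B=M^k$. There are $\kappa\in\Z$ and a set $G_0$ of at least $B^{1-\varepsilon}$ integers in $[0,B/2)$ such that
$$\sum_{bI+aJ=\kappa+z}w_k(I,J)\ge B^\sigma\qquad\text{for all }z\in G_0 .$$
\end{lemma}

\begin{proof}
Let $c=1+\sup_{\cI}|t|$. Draw $(I,J)$ and $(I',J')$ independently from the probability distribution $w_k/B^{1+2\sigma}$. Let $\Pi_k(t)$ be the probability that $|(I-tJ)-(I'-tJ')|\le2c$.

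All weights are at most one, so a disc of radius $\rho\ge1$ has probability $O((\rho/B)^{1+2\sigma})$. For two points at distance $\rho$, the inequality above holds on a set of $t\in\cI$ of measure $O(1/(1+\rho))$. Summing over dyadic $\rho\le2B$ gives $\int_\cI\Pi_k=O(M^{-k})$.

Next, $\Pi_{k+k'}\le4\Pi_k\Pi_{k'}$. Indeed, if the inequality holds at level $k+k'$, then it holds for the first $k$ digits. Given those, the contribution of the last $k'$ digits must lie in a prescribed interval of length $4c$. This has probability at most $4\Pi_{k'}$, by the Cauchy--Schwarz inequality applied to a partition of $\R$ into intervals of length $2c$.

Choose $k_0$ and $t\in\cI$ with $4\Pi_{k_0}(t)<M^{-(1-\varepsilon/2)k_0}$. As $\Pi_{k_0}$ is upper semicontinuous, we can take $t=-a/b$ rational. Then $\Pi_k(t)=O(B^{-1+\varepsilon/2})$ for all $k$.

The integer $bI+aJ$ ranges over an interval of length at most $bcB$. So the values of total weight below $B^\sigma$ have probability $O(B^{-\sigma})$ together, and the other values have probability at least $\frac12$. By Cauchy--Schwarz there are at least $1/(4\Pi_k(t))$ of the latter. Some interval $[\kappa,\kappa+B/2)$ contains a fraction of them that is bounded below independently of $k$.
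\end{proof}

We now fix the constants, in the following order. Take $\omega\ge0$ such that every non-zero $p_iq_j$ is at least $M^{-\omega}$. Choose integers $\ell\ge7$, $R$ and $L_1$ with
$$\sigma(\ell-2)>2\omega,\qquad \sigma R>120\,\ell,\qquad \sigma L_1\ge200R ,$$
and put
$$L=\ell L_1,\qquad N=6R+5,\qquad\varepsilon=\frac{\sigma}{20RL}.$$
Take $a,b$ from Lemma~\ref{base}. Finally let $k$ be large; all estimates below are meant for sufficiently large $k$. Put
$$B=M^k,\qquad P=B^{L_1},\qquad Q=B^L=P^\ell,\qquad\delta=P^{-\sigma/4}.$$
Note that $P^\sigma\ge B^{200R}$.

A \emph{block} is a square $(i,j)$ of level $kL$, regarded as $L$ consecutive squares of level $k$, its \emph{units}. Let $G$ be the set of integers $z=\sum_{r=1}^Lz^{(r)}B^{L-r}$ with all $z^{(r)}\in G_0$. The \emph{fibre} of $z\in G$ consists of the blocks of positive weight whose $r$th unit satisfies $bI+aJ=\kappa+z^{(r)}$ for every $r$. On this fibre
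\begin{equation}\label{fibre}
bi+aj=\kappa\,\frac{Q-1}{B-1}+z ,
\end{equation}
so a block in it is determined by $j$. We write $j/Q=y+f+e$, where the \emph{head} $y$ comes from the first $L_1$ units, the \emph{tail} $e$ from the last unit, and the \emph{body} $f$ from the remaining units. These parts range independently over sets $Y(z)$, $E(z)$ and $\Phi(z)$ in $[0,1)$. By Lemma~\ref{base}:
\begin{itemize}
\item $Y(z)\subset P^{-1}\Z$ and $\#Y(z)\ge P^\sigma$,
\item $E(z)\subset Q^{-1}\{0,\dots,B-1\}$ and $\#E(z)\ge B^\sigma$,
\item the bodies in $\Phi(z)$ have total weight at least $B^{\sigma(L-L_1-1)}$.
\end{itemize}
Put $g=\#G/Q$, $D=\lceil8g^{-2}\log P\rceil$ and $\Lambda=\lfloor B^\sigma/(6R)\rfloor$. Then
\begin{equation}\label{small}
g\ge B^{-\sigma/(20R)},\qquad D\le B^{3\sigma/(20R)}\le B,\qquad D^{6R}<\Lambda .
\end{equation}

\subsection{Steering with the heads}

A \emph{$\rho$-cell} is an interval $[n\rho,(n+1)\rho)$ with $n\in\Z$. The next lemma says that a short list of heads can usually move the leading digit of a position $u$ into $G$, and at the same time put the remainder in a good position for the next step.

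\begin{lemma}\label{steer}
There are $\tau\in[0,1/P)$ and, for each $z\in G$, sets $Y'(z)\subset Y(z)$ and $H(z)\subset[0,1)$ with the following properties.
\begin{enumerate}
\item $\#Y'(z)\le D$, $|H(z)|\ge g/2$, and $H(z)$ is a union of $P^{-5}$-cells.
\item Let $H^+(z)$ be the closed $3B/Q$-neighbourhood of $H(z)$. Let $\Fail(z,z')$ be the set of $u\in H^+(z)$ for which there are no $y\in Y'(z)$ and $\zeta\in G$ with
$$Q(u-\tau y)-\zeta\in H(z').$$
Then $\cP:=\{(z,z')\in G^2:|\Fail(z,z')|>\delta\}$ has at most $\delta(\#G)^2$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be uniform on $[0,1/P)$, and let $\tau_1$ be $\tau$ rounded down to a multiple of $P^{-4}$. For $z\in G$ put
$$S_\tau\psi(u)=\frac1{\#Y(z)}\sum_{y\in Y(z)}\psi(u-\tau y).$$
Let $A_1$ and $A_2$ denote averaging over $P^{-3}$-cells and over $P^{-6}$-cells. Let $\psi_0$ be the indicator of $\bigcup_{\zeta\in G}[\zeta/Q,(\zeta+1)/Q)$, a subset of $[0,2/3]$ of measure $g$. Define
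$$\varphi=S_{\tau_1}A_1\psi_0,\qquad H(z)=\{\varphi\ge g/2\}.$$
The function $\varphi$ is constant on $P^{-5}$-cells, vanishes outside $[0,1)$, is at most one and has integral $g$. This gives the claims on $H(z)$ in (1).

We need one variance estimate. Suppose that $|\psi|\le\one_{[0,1)}$, that $\psi$ has mean zero on every $\rho$-cell, and that $\tau$ is uniform on an interval of length $P^2\rho$. For $y\ne y'$ the variable $\tau(y-y')$ is uniform on an interval of length at least $P\rho$. The mean of $\psi$ over such an interval is at most $2/P$ in absolute value. Expanding the square therefore gives
\begin{equation}\label{var}
\E\|S_\tau\psi\|_2^2\le\frac1{\#Y(z)}+\frac2P\le3P^{-\sigma}.
\end{equation}

Fix $z,z'\in G$. Let $\psi$ be the indicator of $\bigcup_{\zeta\in G}(\zeta+H(z'))/Q$ and let $h=|H(z')|$. Both depend on $\tau$ only through $\tau_1$. Since $A_2\psi=hA_2\psi_0$,
$$S_\tau\psi-h\varphi=S_\tau(\psi-A_2\psi)+hS_\tau(A_2-A_1)\psi_0+h(S_\tau-S_{\tau_1})A_1\psi_0 .$$
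For the first term use \eqref{var} with $\rho=P^{-6}$, conditionally on $\tau_1$. For the second use $h\le1$ and \eqref{var} with $\rho=P^{-3}$. The third has squared norm at most $2/P$, because a shift by at most $P^{-4}$ changes $A_1\psi_0$ only on a set of that measure. Hence $\E\|S_\tau\psi-h\varphi\|_2^2\le24P^{-\sigma}$. On $H(z)$ we have $h\varphi\ge g^2/4$, so
$$\E\,\big|\{u\in H(z):S_\tau\psi(u)<g^2/8\}\big|\le1536\,g^{-4}P^{-\sigma}.$$

Now let $Y'(z)$ consist of $D$ independent uniform samples from $Y(z)$. If $S_\tau\psi(u)\ge g^2/8$, then the probability that $\psi(u-\tau y)=0$ for all samples $y$ is at most $(1-g^2/8)^D\le1/P$. Moreover $|H^+(z)\setminus H(z)|\le6BP^5/Q\le1/P$. With \eqref{small} we obtain
$$\E|\Fail(z,z')|\le1536\,g^{-4}P^{-\sigma}+2/P\le\delta^2 .$$
Fix $\tau$ and the samples so that the average of $|\Fail(z,z')|$ over $G^2$ is at most $\delta^2$. Markov's inequality gives (2).
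\end{proof}

From now on $\tau$, $Y'$, $H$ and $\cP$ are fixed. Each $\Fail(z,z')$ is a union of at most $P^5(1+DQ)\le Q^2$ intervals. A string $z_1\dots z_n$ over $G$ is \emph{admissible} if $(z_r,z_{r+1})\notin\cP$ for all $r<n$.

\subsection{Avoiding failure with the tails}

We must avoid positions where steering fails, and also positions from which it may produce a pair in $\cP$. For $(z,z')\notin\cP$ let $\Bad(z,z')$ be the union of $\Fail(z,z')$ and of the closed intervals of radius $4B/Q^2$ around the points
$$\tau y+\frac{\tau y'}{Q}+\frac{\zeta}{Q}+\frac{\zeta'}{Q^2},\qquad y\in Y'(z),\ y'\in Y'(z'),\ (\zeta,\zeta')\in\cP .$$
This is a union of at most $Q^3$ intervals, of total length at most $(1+8BD^2)\delta$.

Put $T=Q^4$. Let $\cL_0(z,z')$ be the set of $X\in\Z/T\Z$ such that $X/T$ is within $(30R+1)/T$ of $\Bad(z,z')$ modulo one. Then
\begin{equation}\label{L0}
\#\cL_0(z,z')/T\le(1+8BD^2)\delta+(60R+3)/Q\le P^{-\sigma/5}.
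\end{equation}

For $\vartheta\in[0,1)$ and $n\ge1$, let $\vartheta_n$ be $\vartheta$ truncated to $n+4$ digits in base $Q$. Define the integers
$$\alpha_n(y)=\lfloor T\vartheta_nQ^ny\rfloor,\qquad\beta_n(e)=\lfloor T\vartheta_nQ^{n-1}e\rfloor .$$
They differ from $T\vartheta Q^ny$ and $T\vartheta Q^{n-1}e$ by less than $2$. They will describe the effect of a head and of a tail on the position $n$ steps ahead.

For an admissible string define the \emph{losing set} $\cL_n(z_1\dots z_{n+2})\subset\Z/T\Z$ recursively. It consists of those $X$ for which there is a $y\in Y'(z_1)$ such that
$$X-\alpha_n(y)-\beta_n(e)\in\cL_{n-1}(z_2\dots z_{n+2})$$
holds for at least $\Lambda$ tails $e\in E(z_2)$.

The next lemma is the heart of the proof. Intersecting a small set with a random translate roughly squares its density, a device known from the theory of linear covering codes \cite{CHLL}.

\begin{lemma}\label{avoid}
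There is a $Q^{-6R-4}$-cell $\Theta$, contained in the $Q^{-4}$-cell of $\tau$, such that $\cL_{6R}(z_1\dots z_{6R+2})=\emptyset$ for all $\vartheta\in\Theta$ and all admissible strings.
\end{lemma}

\begin{proof}
Fix $(z,z')\notin\cP$. For $1\le r\le R$, an \emph{$r$-run} is a vector $\be=(e_{6r},\dots,e_{6r-5})$ with entries in $Q^{-1}\{0,\dots,B-1\}$. Put $\beta(\be)=\sum_n\beta_n(e_n)$. Let $C_0=\cL_0(z,z')$. Let $C_r$ be the set of $X$ such that
$$X-\beta(\be)\in C_{r-1}\quad\text{and}\quad X-\beta(\be')\in C_{r-1}$$
for two $r$-runs with $e_{6r}\ne e'_{6r}$. The set $C_r$ depends only on $z$, $z'$ and the first $6r+4$ digits of $\vartheta$.

\emph{Step 1. For every admissible string ending in $z,z'$, the set $\cL_{6r}$ is covered by at most $D^{6r}$ translates of $C_r$.}

This is clear for $r=0$. Suppose that $\cL_{6r-6}(z_7\dots z_{6r+2})\subset C_{r-1}+\cN$, with $\#\cN\le D^{6r-6}$. Put
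$$\cN'=\cN+\alpha_{6r}(Y'(z_1))+\dots+\alpha_{6r-5}(Y'(z_6)),$$
so that $\#\cN'\le D^{6r}$. Let $X\in\cL_{6r}(z_1\dots z_{6r+2})$. Unfolding the definition six times gives $\Lambda$ runs $\be$ with distinct first entries such that $X-\beta(\be)\in C_{r-1}+\cN'$. By \eqref{small} we have $\Lambda>\#\cN'$, so two of these runs use the same $\nu\in\cN'$. Then $X-\nu\in C_r$.

\emph{Step 2. The sets $C_R$ are empty for a suitable $\vartheta$.}

Let $\vartheta$ be uniform on the $Q^{-4}$-cell of $\tau$, and put $d_r=\#C_r/T$. Always $d_r\le B^6d_{r-1}$. So \eqref{L0} gives $d_r\le P^{-\sigma/10}$ for all $r\le R$.

Take two $r$-runs with different first entries. Then $\beta(\be)-\beta(\be')$ is within $12$ of $T\vartheta\Gamma$, where
$$\Gamma=\sum_nQ^{n-1}(e_n-e_n'),\qquad|\Gamma|\ge\tfrac12Q^{6r-2}.$$
Condition on the first $6r-2$ digits of $\vartheta$, which determine $C_{r-1}$. Then $\vartheta\Gamma$ is uniform on an interval of length at least $\frac12$, so modulo one it has density at most $2$. Hence $\beta(\be)-\beta(\be')$ takes any given value modulo $T$ with probability at most $48/T$. Summing over pairs of runs and pairs of points of $C_{r-1}$, we see that the conditional expectation of $d_r$ is at most
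$$48B^{12}d_{r-1}^2\le P^{-\sigma/20}d_{r-1}.$$
Thus $\E d_R\le P^{-\sigma R/20}$. There are at most $Q^2$ pairs $(z,z')$, so the probability that some $C_R$ is non-empty is at most
$$Q^2\,T\,P^{-\sigma R/20}=P^{6\ell-\sigma R/20}<1 .$$
The complementary event depends only on the first $6R+4$ digits of $\vartheta$, so it contains a cell $\Theta$. Step 1 completes the proof.
\end{proof}

\subsection{Safe states}

For $\vartheta\in\Theta$ we use the slope
$$t=-\frac{a+Q^{-N}\vartheta}{b},$$
which lies in $\cI$ for large $k$. The sets $\cL_n$ with $n\le6R$ are the same for all $\vartheta\in\Theta$. We use the coordinate $\tilde x=bx-\kappa/(B-1)$ for offsets. By \eqref{fibre}, passing to a block in the fibre of $z$ with parts $y,f,e$ changes the offset by the rule
\begin{equation}\label{move}
\tilde x\longmapsto Q\tilde x-z-Q^{1-N}\vartheta\,(y+f+e).
\end{equation}

A \emph{state} consists of an admissible string $z_1\dots z_N$, bodies $f_r\in\Phi(z_r)$ for $1\le r<N$, a tail $e_1\in E(z_1)$, and a position $u\in H^+(z_1)$. Its offset is
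\begin{equation}\label{offset}
\tilde x=\sum_{r=1}^NQ^{-r}z_r+Q^{-N}\Big(u+\vartheta e_1+\vartheta\sum_{r=1}^{N-1}Q^{1-r}f_r\Big).
\end{equation}
Write $\|\cdot\|$ for the distance to the nearest integer. A state is \emph{safe} if
\begin{itemize}
\item[(S1)] for each $0\le n\le6R$ there is an $X_n\notin\cL_n(z_1\dots z_{n+2})$ with
$$\|Q^nu-X_n/T\|\le(30R-5n+1)/T,$$
\item[(S2)] there are no $y\in Y'(z_1)$ and $\zeta\in G$ with $Q(u-\tau y)-\zeta\in[0,1)$ and $(z_N,\zeta)\in\cP$.
\end{itemize}
Safety does not depend on $\vartheta\in\Theta$. When the other data are fixed, the safe positions $u$ form a finite union of intervals.

\begin{lemma}\label{start}
For some admissible string the safe positions contain an interval of positive length.
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_N$ independently and uniformly from $G$. The string is admissible with probability at least $1-N\delta$. The set of $u$ violating (S2) has measure at most $D\,\#\{\zeta:(z_N,\zeta)\in\cP\}/Q$, and the mean of this bound is at most $D\delta$. So there is an admissible string for which this set has measure at most $3D\delta$.

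For (S1) try $X_n=\lfloor TQ^nu\rfloor$. Since $\#\cL_n\le BD\,\#\cL_{n-1}$, this fails on a set of $u\in[0,1)$ of measure
$$\#\cL_n/T\le(BD)^{6R}P^{-\sigma/5}\le B^{-28R}.$$
Finally, $3D\delta+(6R+1)B^{-28R}<g/2\le|H(z_1)|$.
\end{proof}

\begin{lemma}\label{step}
For every safe state there are $y\in Y'(z_1)$, $z_{N+1}\in G$ and $e_2\in E(z_2)$ with the following property. For \emph{every} $f_N\in\Phi(z_N)$, the string $z_2\dots z_{N+1}$, the bodies $f_2,\dots,f_N$, the tail $e_2$ and the position
$$u'=Q(u-\vartheta y)-z_{N+1}-\vartheta e_2-\vartheta Q^{2-N}f_N$$
form a safe state. Its offset is obtained from the old one by passing to the block in the fibre of $z_1$ with parts $y,f_1,e_1$.
\end{lemma}

\begin{proof}
By (S1) with $n=0$ we have $u\notin\Bad(z_1,z_2)$. In particular $u\notin\Fail(z_1,z_2)$, so there are $y\in Y'(z_1)$ and $z_{N+1}\in G$ with
$$v:=Q(u-\tau y)-z_{N+1}\in H(z_2).$$
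By (S2) the new string is admissible.

For $1\le n\le6R$ we have $X_n\notin\cL_n$. So fewer than $\Lambda$ tails $e\in E(z_2)$ satisfy $X_n-\alpha_n(y)-\beta_n(e)\in\cL_{n-1}(z_2\dots z_{n+2})$. Since $6R\Lambda\le\#E(z_2)$, some tail $e_2$ satisfies this for no $n$.

Now let $f_N$ be arbitrary. Since $|\vartheta-\tau|\le Q^{-4}$, we have $|u'-v|\le3B/Q$, and hence $u'\in H^+(z_2)$. For $1\le n\le6R$,
$$Q^{n-1}u'\equiv Q^nu-\vartheta Q^ny-\vartheta Q^{n-1}e_2-\vartheta Q^{n+1-N}f_N\pmod 1,$$
and the last term is less than $1/T$. Thus the points $X'_{n-1}=X_n-\alpha_n(y)-\beta_n(e_2)$ satisfy (S1) for the new state, because the error grows by at most $5/T$. For the remaining index take $X'_{6R}=\lfloor TQ^{6R}u'\rfloor$. It is not losing, by Lemma~\ref{avoid}.

Suppose that the new state violates (S2). Then $Q(u'-\tau y')-\zeta'\in[0,1)$ for some $y'\in Y'(z_2)$ and some $\zeta'$ with $(z_{N+1},\zeta')\in\cP$. As $u=\tau y+(z_{N+1}+v)/Q$, we get
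$$\Big|u-\tau y-\frac{\tau y'}Q-\frac{z_{N+1}}Q-\frac{\zeta'}{Q^2}\Big|\le\frac{3B+1}{Q^2}.$$
This contradicts $u\notin\Bad(z_1,z_2)$.

The last assertion follows by substituting \eqref{offset} in \eqref{move}.
\end{proof}

\begin{proposition}\label{dense}
If $m_1m_2>M$, then the recurrent growth condition holds in every bounded open interval $\cI$ whose closure does not contain $0$.
\end{proposition}

\begin{proof}
Let $U$ be the set of pairs $(x,t)$ where $\vartheta\in\Theta$, $t$ is the corresponding slope, and $x$ is the offset of a safe state. There are finitely many choices for the data other than $u$. For each of them, $(u,\vartheta)\mapsto(x,t)$ is an invertible affine map. So $U$ is bounded, and (RG1) follows from Lemma~\ref{start}.

Let $(x,t)\in U$. Fix a safe state with this offset and apply Lemma~\ref{step} $s\ge N$ times. This produces a square made of $s$ blocks, in which the offset of $x$, paired with $t$, again lies in $U$. The bodies of blocks $N,\dots,s$ are chosen freely along the way. For later blocks we make one arbitrary choice. Different sequences of free choices give different squares, since at the first difference two different bodies are taken from the same fibre.

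Each of the first $N-1$ blocks has weight at least $Q^{-\omega}$. In each later block the head and tail together have weight at least $B^{-\omega(L_1+1)}$, and the available bodies have total weight at least $B^{\sigma(L-L_1-1)}$. So the total weight of these squares is at least
$$Q^{-\omega(N-1)}\Big(B^{\sigma(L-L_1-1)-\omega(L_1+1)}\Big)^{s-N+1}.$$
The inner exponent is positive, because $\sigma(\ell-2)>2\omega$. Hence (RG2) holds with $n=skL$ for large $s$.
\end{proof}

\begin{theorem}\label{main}
Let $F_1$ and $F_2$ be independent $M$-adic random Cantor sets with arbitrary joint survival distributions and $m_1,m_2>1$.
\begin{enumerate}
\item If $m_1m_2>M$, then there is a non-random open dense set $O\subset\R$ such that, a.s.\ on non-extinction, $F_1-tF_2$ contains an interval for all $t\in O$.
\item If $m_1m_2<M$, or if $m_1m_2=M$ and the sets are not both deterministic, then $|F_1-tF_2|=0$ a.s., for every $t\in\R$.
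\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Propositions~\ref{dense} and~\ref{growth} to all intervals $\cI$ with rational endpoints whose closure avoids $0$. Let $O$ be the union of the resulting intervals $V_2$. For (2), use Proposition~\ref{crit} and the bound $\E|F_1-tF_2|\le(1+|t|)(m_1m_2/M)^n$.
\end{proof}

\section{The unscaled difference}\label{sec:one}

The value $t=1$ need not belong to $O$, and it has its own criterion. Let $Z_n(d)$ be the number of surviving level $n$ squares on the \emph{diagonal} $I-J=d$, and put $c^{(n)}_d=\E Z_n(d)$. The $n$th order correlation coefficients of \cite{DS,DK} and their minimum are
$$\gamma^{(n)}_k=c^{(n)}_k+c^{(n)}_{k-M^n}\quad(0\le k\le M^n),\qquad\gamma^{(n)}=\min_k\gamma_k^{(n)}.$$
The values for $k=0$ and $k=M^n$ coincide, and $\gamma^{(1)}=\gamma$. For $0\le k\le M^n$,
\begin{equation}\label{diag}
\E[Z_{r+n}(M^nd+k)\mid\cF_r]=c^{(n)}_kZ_r(d)+c^{(n)}_{k-M^n}Z_r(d+1).
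\end{equation}

\begin{theorem}\label{unscaled}
Let $\mu$ and $\lambda$ be arbitrary, with $m_1,m_2>1$.
\begin{enumerate}
\item If $\gamma^{(n)}>1$ for some $n$, then $F_1-F_2$ contains an interval a.s.\ on non-extinction.
\item If $\gamma^{(n)}\le1$ for all $n$ and $\mu(\emptyset)+\lambda(\emptyset)>0$, then a.s.\ $F_1-F_2$ contains no interval.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Replacing $M$ by $M^n$, we may assume $\gamma>1$. Write $c_d=c_d^{(1)}$. Then $c_0=\gamma_0>1$. Also $c_1=\gamma_1-p_0q_{M-1}>0$.

Let $N$ be large. Since $\E Z_r(0)=c_0^r$, for some $r$ there are at least $2N$ surviving squares on diagonal $0$ with positive probability. They are pairwise unaligned. So with positive probability $N$ of them have a child on diagonal $0$, and $N$ others have a child on diagonal $1$. Put $r_0=r+1$ and condition on $\cF_{r_0}$, on the event that $Z_{r_0}(0)\ge N$ and $Z_{r_0}(1)\ge N$.

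Fix $1<\eta<\gamma$. Suppose that $Z_{r_0+s}(d)\ge\eta^sN$ for all $0\le d\le M^s$. From each of two neighbouring diagonals select $\lceil\eta^sN\rceil$ squares. Each selected square is aligned with at most two others. By \eqref{diag} and Lemma~\ref{conc}, the same statement for $s+1$ fails with probability at most $3(M^{s+1}+1)\exp(-c\eta^sN)$, where $c>0$ depends only on $M$ and $\gamma-\eta$. For large $N$ these bounds add up to less than one. Hence $[0,M^{-r_0}]\subset F_1-F_2$ with positive probability, and Lemma~\ref{zeroone} applies.

(2) Assume $\mu(\emptyset)>0$; the other case is symmetric. It suffices to show that each event
$$\mathcal C=\big\{M^{-r}[d,d+1]\subset F_1-F_2\big\}$$
has probability zero. Choose $k_n$ with $\gamma^{(n)}_{k_n}\le1$. Put $d_n=M^nd+k_n$ and $x_n=M^{-r-n}d_n$, a point of $M^{-r}[d,d+1]$. By \eqref{diag}, $\E Z_{r+n}(d_n)\le M^r$.

At level $r+n$, a square off diagonal $d_n$ can project to $x_n$ only at a corner. Since all $p_i<1$, a.s.\ no corner survives the construction inside its square. The squares on diagonal $d_n$ all die in the next step with conditional probability at least $\mu(\emptyset)^{Z_{r+n}(d_n)}$. So for every integer $K\ge1$,
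$$\bP(\mathcal C\mid\cF_{r+n})\le1-\mu(\emptyset)^K\quad\text{on }\{Z_{r+n}(d_n)\le K\}.$$
By L\'evy's zero-one law the left side tends to one a.s.\ on $\mathcal C$. Therefore
$$\bP(\mathcal C)\le\limsup_n\bP(Z_{r+n}(d_n)>K)\le M^r/K .$$
Let $K\to\infty$.
\end{proof}

Part (1) shows that neither the joint survival condition of \cite{DK} nor the distributed growth condition of \cite{DD} is needed when $\gamma>1$. Together with Theorem~\ref{main}(2) it implies Theorem~\ref{old}, because correlated fractal percolation with $\gamma=1$ is not deterministic. When one of the sets can die out, the theorem is a complete classification. It allows $p\ne q$ and includes the critical parameters.

\section{Final remarks}

For $M$-adic random Cantor sets that are not both deterministic, Theorem~\ref{main} shows that $F_1-tF_2$ contains an interval for generic $t$ if and only if $\dH F_1+\dH F_2>1$. The exception is necessary: for $M=4$, the digit sets $\{0,1\}$ and $\{0,2\}$ are critical and give an interval at $t=1$. Some hypothesis is also needed in Theorem~\ref{unscaled}(2). The middle-third Cantor set has $\gamma^{(n)}\le1$ for all $n$, and its difference set is $[-1,1]$.

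We have not proved that $O$ can be chosen of full Lebesgue measure. Our construction needs a long delay between a choice and its effect, and so it produces only slopes that are very close to rationals. It also uses that both sets have the same integer base, so the Palis conjecture for general affine Cantor sets is not settled here. It is natural to ask whether Theorem~\ref{main}(1) holds for every irrational $t$.

\end{document}
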